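\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Sharp path and cycle Ramsey numbers for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Letzter proved that for $pn\to\infty$, w.h.p., every $2$-edge-colouring of $G(n,p)$ has a monochromatic path on $(2/3-o(1))n$ vertices. Ara\'ujo, Pavez-Sign\'e and Sanhueza-Matamala reduced the error to $O(1/p)$. We find the next two terms, with their constants. For $1/n\ll p\ll1$, the largest order of a monochromatic path that can be guaranteed is w.h.p.
\[
\frac{2n}{3}-\frac{2}{3\log\frac1{1-p}}\left(\log\tfrac32+(1+o(1))\sqrt{\frac{\log\frac32\,\log (pn)}{pn}}\right)+O(1).
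\]
For every constant $p$ we find the exact value. We prove the corresponding results for even and odd cycles as well.
\end{abstract}

\maketitle

\section{Introduction}

Random graphs have been part of the Ramsey theory of paths ever since Beck \cite{beck} used them to show that paths have linear size Ramsey number. We write $G\to H$ if each red-blue colouring of $E(G)$ contains a monochromatic copy of $H$, and $R(H)$ for the least $n$ with $K_n\to H$. Let $P_k$ and $C_k$ be the path and the cycle on $k$ vertices, and let $\ell(G)$ be the largest $k$ with $G\to P_k$. Gerencs\'er and Gy\'arf\'as \cite{gg} proved that $\ell(K_n)=\lfloor 2n/3\rfloor+1$. By their theorem and those of Rosta \cite{rosta} and of Faudree and Schelp \cite{fs}, for $k\ge5$ we have
\[
R(H)=\begin{cases}
k+\lfloor k/2\rfloor-1&\text{if $H=P_k$, or $H=C_k$ with $k$ even,}\\
2k-1&\text{if $H=C_k$ with $k$ odd.}
\end{cases}
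\]
We put $r=3/2$ in the first case and $r=2$ in the second, so that $R(H)=rk+O(1)$.

Settling a problem of Dudek and Pra\l at \cite{dp}, Letzter \cite{letzter} showed that w.h.p.\ $\ell(G(n,p))=(2/3+o(1))n$ when $pn\to\infty$. Krivelevich, Kronenberg and Mond \cite{kkm} extended this to cycles. The strongest earlier result is due to Ara\'ujo, Pavez-Sign\'e and Sanhueza-Matamala \cite{aps}. They found constants $C,c>0$ such that w.h.p.\ $G(n,p)\to C_k$ if $n\ge R(C_k)+C/p$ and $p\ge C/k$, and w.h.p.\ $G(n,p)\not\to C_k$ if $n\le R(C_k)+c/p$ and $p\le c$. For paths, their work gives $\ell(G(n,p))=2n/3-\Theta(1/p)$ when $1/n\ll p\ll 1$.

We determine the constant in this second term, and also the term after it. Logarithms are natural, and we always write $\lambda=-\log(1-p)$, so $\lambda\sim p$ when $p\to0$.

\begin{thm}\label{thm_path}
Suppose that $0<p<1$ and $pn\to\infty$, and let $a=\log(3/2)$. Then w.h.p.
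\[
\ell(G(n,p))=\frac23\left(n-\frac a\lambda-(1+o(1))\sqrt{\frac{a\log(pn)}{\lambda^3n}}\right)+O(1).
\]
If $p$ is constant, then w.h.p.\ $\ell(G(n,p))=\left\lfloor\frac23\big(n-\lfloor a/\lambda\rfloor\big)\right\rfloor+1$.
\end{thm}

This follows from a more precise statement, which also covers cycles.

\begin{thm}\label{thm_main}
Fix $0<\eps<1/2$. Let $H\in\{P_k,C_k\}$, let $0<p<1$ satisfy $pk\to\infty$, and put
\[
x_\pm=\frac{\log r}{\lambda}+(1\pm\eps)\sqrt{\frac{2(1-1/r)\log r\,\log(pk)}{\lambda^3k}}.
\]
\begin{enumerate}
\item[(i)] If $n\ge R(H)+\lfloor x_+\rfloor$, then w.h.p.\ $G(n,p)\to H$.
\item[(ii)] If $n<R(H)+\lfloor x_-\rfloor$, then w.h.p.\ $G(n,p)\not\to H$.
\end{enumerate}
\end{thm}

Thus for $1/k\ll p\ll1$ the two constants of \cite{aps} meet at $\log(3/2)$ for even cycles and at $\log 2$ for odd cycles. For constant $p$, Theorem \ref{thm_main} shows that $G(R(H),p)\to H$ holds w.h.p.\ if and only if $p>1-1/r$. For paths and even cycles this threshold is $1/3$. It was noted in \cite{aps} that known minimum degree theorems give the property for $p>3/4$ (even cycles, using \cite{bkll}) and for $p>1/2$ (odd cycles).

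For part (ii) we use the colouring from \cite{aps}, with an optimally chosen exceptional set. Given a set $X$ of vertices, let $M(X)$ be the number of vertices outside $X$ with no neighbour in $X$. For a graph $G$ on $R(H)-1+x$ vertices, where $x<k$,
\begin{equation}\label{eq_colouring}
\text{if $M(X)\ge k-1$ for some set $X$ of size $x$, then $G\not\to H$.}
\end{equation}
Indeed, take a set $V_1$ of $k-1$ vertices counted by $M(X)$, and let $V_2$ consist of the $R(H)-k$ vertices outside $V_1\cup X$. Colour the edges between $V_2$ and $V_1\cup X$ blue and all others red. Each red component lies in $X$, $V_1$ or $V_2$, so it has fewer than $k$ vertices. The blue graph is bipartite, and when $r=3/2$ it has no matching of size $\lfloor k/2\rfloor$. So neither colour contains $H$.

The main step towards part (i) is an approximate converse of \eqref{eq_colouring}.

\begin{thm}\label{thm_converse}
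Let $H\in\{P_k,C_k\}$ and $n=R(H)-1+x$, where $p\le 3/4$, $d=pn\to\infty$ and $x=\Theta(1/p)$ is a positive integer. Then w.h.p.\ either $G(n,p)\to H$, or there is a set $X$ with
\[
|X|\ge x-d^{-2/3}/p\qquad\text{and}\qquad M(X)\ge k-d^{-2/3}n.
\]
\end{thm}

Both parts therefore come down to maximising $M(X)$ over sets of a given size.

\begin{thm}\label{thm_nbhd}
Let $p\le3/4$ and $d=pn\to\infty$. Let $x=\Theta(1/p)$ be a positive integer and put $\theta=(1-p)^x$. Then w.h.p.\ $G(n,p)$ satisfies
\[
\max_{|X|=x}M(X)=\theta n+(1+o(1))\sqrt{2\theta(1-\theta)\,nx\log d}.
\]
\end{thm}

Let us deduce Theorem \ref{thm_path} from Theorem \ref{thm_main}. Put $y_\pm=a/\lambda+(1\pm2\eps)\sqrt{a\log(pn)/(\lambda^3n)}$, and note that $y_\pm=o(n)$. For $H=P_k$ with $k=(2/3+o(1))n$ we have $y_-\le x_-\le x_+\le y_+$. Hence w.h.p.
\[
\ell(K_{n-\lfloor y_+\rfloor})\le \ell(G(n,p))\le \ell(K_{n-\lfloor y_-\rfloor}).
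\]
As $\eps$ is arbitrary, the first assertion follows. For constant $p$ and large $n$ we have $\lfloor y_\pm\rfloor=\lfloor a/\lambda\rfloor$, which gives the second.

Section \ref{sec_paths} gives an embedding lemma for paths of prescribed length, and Section \ref{sec_nbhd} contains the proof of Theorem \ref{thm_nbhd}. In Section \ref{sec_stability} we quote and refine the stability theorem of \cite{aps}. Theorems \ref{thm_converse} and \ref{thm_main} are proved in Section \ref{sec_random}, and Section \ref{sec_conclusion} lists some open questions.

From now on, unless stated otherwise, $G=G(n,p)$ with $p\le 3/4$ and $d=pn\to\infty$, and $n$ is large. We set
\[
D=\lceil d^{1/4}\rceil,\qquad w=\left\lceil\frac{\log d}{p}\right\rceil,\qquad \sigma=\sqrt{\frac{\log d}{\lambda n}}.
\]
Then $\lambda=\Theta(p)$, $Dw=o(d^{-2/3}n)$, $d^{-2/3}=o(\sigma)$ and $\sigma=o(1)$. We write $N(S)$ for the set of vertices outside $S$ with a neighbour in $S$. The standard probabilistic inequalities we use can be found in \cite{vershynin}.

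\section{Paths of prescribed length in dense subgraphs}\label{sec_paths}

We begin with some routine properties of $G$.

\begin{lem}\label{lem_basic}
W.h.p.\ $G$ has $(1+o(1))pn^2/2$ edges and satisfies the following.
\begin{enumerate}
\item[(a)] For every set $U$, all but at most $w$ vertices of $G$ have $p|U|\pm\eta d$ neighbours in $U$, where $\eta=(\log d)^{-1/3}$.
\item[(b)] Every non-empty set $T$ of size at most $50w$ spans fewer than $D|T|/12$ edges.
\end{enumerate}
\end{lem}

\begin{proof}
The edge count follows from Chernoff's bound. If (a) fails for $U$, there is a set $S$ of $s=\lceil w/2\rceil$ vertices whose degrees into $U$ all deviate in the same direction. For fixed $S$ and $U$, the sum of these degrees is a sum of independent variables with values in $[0,2]$. Its mean is at most $sd$ and is within $s$ of $sp|U|$. The deviation therefore has probability $\exp(-\Omega(\eta^2sd))=\exp(-\Omega(n(\log d)^{1/3}))$, and there are at most $4^n$ pairs $S,U$.

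For $t\le50w$ we have $6etp/D\le1/2$. So (b) fails with probability at most
\[
\sum_{t=1}^{50w}\left(\frac{en}{t}\Big(\frac{6etp}{D}\Big)^{D/12}\right)^t\le\sum_{t\ge1}\left(\frac{6e^2d}{D}\,2^{1-D/12}\right)^t=o(1).\qedhere
\]
\end{proof}

We shall use two consequences. By (a), for fixed $c>0$, any two disjoint sets of size at least $cn$ have at least $(c^2-o(1))pn^2$ edges between them. Also, a set of $o(n)$ vertices meets only $o(pn^2)$ edges, since by (a) its complement spans $(1-o(1))pn^2/2$ edges.

For disjoint $U_1,U_2$, let $G[U_1,U_2]$ be the bipartite graph between them. For $U_1=U_2$, let it denote $G[U_1]$. The aim of this section is the following lemma. What matters for the sharp result is that it allows a few vertices of degree as small as $D$, whereas the argument in \cite{aps} keeps only vertices of degree $\Omega(d)$.

\begin{lem}\label{lem_embed}
There is a constant $\beta>0$ such that w.h.p.\ the following holds. Let $U_1,U_2$ be equal or disjoint sets, and let $F$ be obtained from $G[U_1,U_2]$ by deleting at most $\beta pn^2$ edges. Suppose that $F$ has minimum degree at least $D$, and that all but at most $2w$ of its vertices have degree at least $d/10$. Let $u_1\in U_1$ and $u_2\in U_2$ be distinct, and let $m$ be an integer with $n/5\le m\le\min\{|U_1|,|U_2|\}$. Then $F$ has a path $P$ from $u_1$ to $u_2$ with $|V(P)\cap U_1|=|V(P)\cap U_2|=m$.
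\end{lem}

We use P\'osa's rotations \cite{posa} together with a union bound over sparse expanders, as in work on resilience such as \cite{ls}. In the bipartite case a matching controls parity, in the spirit of Frieze \cite{frieze}.

Put $\gamma=1/2000$. A \emph{frame} is a connected graph $J$, together with equal or disjoint sets $U_1,U_2\subseteq V(G)$ and distinct vertices $u_1\in U_1$, $u_2\in U_2$, such that
\begin{itemize}
\item $V(J)=U_1\cup U_2$, and every edge joins $U_1$ to $U_2$;
\item $|N_J(S)|\ge5|S|$ for every $S\subseteq V(J)$ with $|S|\le\gamma n$;
\item if $U_1,U_2$ are disjoint (the \emph{bipartite case}), then $J-\{u_1,u_2\}$ has a perfect matching.
\end{itemize}
Let $f$ be the pair $u_1u_2$. A path $P$ in $J+f$ is \emph{admissible} if it contains $f$ and, in the bipartite case, $J-V(P)$ has a (possibly empty) perfect matching. Thus $f$ itself is admissible, and every admissible path has one end in $U_1$ and the other in $U_2$.

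If $J+f$ has a Hamilton cycle through $f$, put $\mu(J)=|V(J)|+1$. Otherwise let $\mu(J)$ be the largest order of an admissible path. A \emph{booster} is a pair $v_1v_2$ with $v_i\in U_i$ and $\mu(J+v_1v_2)>\mu(J)$. Boosters are non-edges of $J$, and adding one to a frame gives a frame.

\begin{lem}\label{lem_boosters}
A frame $J$ with $\mu(J)\le|V(J)|$ has at least $\gamma^2n^2/2$ boosters.
\end{lem}

\begin{proof}
Let $P$ be a longest admissible path, and fix an end $v$ of $P$. Given a path $v\dots zz^+\dots y$ with $yz\in E(J)$, a rotation replaces $zz^+$ by $yz$, making $z^+$ the free end. Consider all paths obtained from $P$ by sequences of rotations which never delete $f$, including $P$ itself, and let $Y$ be the set of their free ends. These paths are admissible and have vertex set $V(P)$. All $J$-neighbours of $Y$ lie on $P$. Otherwise we could extend one of the paths by such a neighbour, followed in the bipartite case by its partner in the matching.

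We claim that every $z\in N_J(Y)\setminus\{u_1,u_2\}$ is next to a vertex of $Y$ on $P$. Suppose not. Every deleted edge has an end in $Y$, so $z$ has the same neighbours on all of our paths. Choose one of the paths whose free end is adjacent to $z$ in $J$. Rotating it at $z$ is allowed, and puts one of these neighbours into $Y$, a contradiction. Thus $|N_J(Y)|\le2|Y|+2<5|Y|$, and so $|Y|>\gamma n$.

Now repeat the argument with each vertex of $Y$ as the fixed end. We get at least $\gamma^2n^2/2$ pairs, each of which closes a cycle through $f$ with vertex set $V(P)$. If $V(P)=V(J)$, these pairs are boosters. Otherwise, by connectivity, some $u\notin V(P)$ has a neighbour $z$ on the cycle. Delete an edge of the cycle at $z$ other than $f$, and append $u$, followed in the bipartite case by its partner. This gives a longer admissible path, so again the pairs are boosters.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_embed}]
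Put $\beta=\gamma^2/8$. W.h.p.\ every frame $J\subseteq G$ with at most $4Dn$ edges and with $\mu(J)\le|V(J)|$ has at least $\gamma^2pn^2/4$ boosters in $G$. Indeed, by Lemma \ref{lem_boosters} and Chernoff's bound, this fails with probability at most
\[
4^nn^2\sum_{j\le4Dn}\frac{(pn^2)^j}{j!}\,e^{-\gamma^2pn^2/16}\le4^nn^2\,e^nd^{4Dn}\,e^{-\gamma^2dn/16}=o(1).
\]
Fix $G$ with this property and those of Lemma \ref{lem_basic}, and let $F$ be as in the statement.

We first shrink $U_1$ and $U_2$ to size $m$. Select each vertex of $F$ independently with probability $1/6$. A vertex of degree at least $d/10$ has fewer than $d/100$ selected neighbours with probability $e^{-\Omega(d)}=o(w/n)$. Hence there is a set $Q\supseteq\{u_1,u_2\}$ of size at most $0.19n$ such that all but at most $3w$ vertices of $F$ have at least $d/100$ $F$-neighbours in $Q$. As long as $|U_i|>m$ for some $i$, delete from $F$ a vertex of $U_i\setminus Q$ which has no neighbour of current degree exactly $D$. There is such a vertex, since $|U_i\setminus Q|\ge n/100$ and at most $3wD=o(n)$ vertices are ruled out.

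We now have $|U_1|=|U_2|=m$. The minimum degree of $F$ is still at least $D$, and all but at most $3w$ vertices have degree at least $d/100$. By the choice of $\beta$,
\begin{equation}\label{eq_joined}
\text{$F$ has an edge between any disjoint $S_1\subseteq U_1$, $S_2\subseteq U_2$ of size at least $\gamma n$.}
\end{equation}

\begin{claim}\label{claim_frame}
$F$ contains a frame for $U_1,U_2,u_1,u_2$ with at most $3Dn+2n$ edges.
\end{claim}

\begin{proof}
Form a spanning subgraph $J\subseteq F$ by taking $D$ arbitrary edges at every vertex, and also taking each edge independently with probability $D/d$. With probability at least $1/2$ it has at most $3Dn$ edges.

Suppose that $|S|=s\le\gamma n$ and $|N_J(S)|<5s$. Then $S\cup N_J(S)$ lies in a set $T$ of size $6s$. This set spans at least $Ds/2=D|T|/12$ edges, so $s\ge8w$ by Lemma \ref{lem_basic}(b). Now fix any sets $S\subseteq V(F)$ and $T\supseteq S$ of these sizes. By Lemma \ref{lem_basic}(a), all but $w$ vertices have at most $d/200$ neighbours in $T$. So at least $(s-4w)d/200\ge sd/400$ edges of $F$ join $S$ to the complement of $T$, and $J$ misses them all with probability at most $e^{-sD/400}$. There are at most $(en/s)^{7s}\le d^{7s}$ choices of $S,T$, and $\sum_{s\ge1}(d^7e^{-D/400})^s=o(1)$. We may thus fix $J$ with at most $3Dn$ edges and with the required expansion.

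By expansion, every component of $J$ has more than $\gamma n$ vertices in each $U_i$. (In the bipartite case, the larger side of a component does not expand, so it has more than $\gamma n$ vertices. Any $\lfloor\gamma n\rfloor$ of them have more than $\gamma n$ neighbours.) By \eqref{eq_joined}, we can make $J$ connected by adding at most $n$ edges of $F$.

In the bipartite case we also add a perfect matching of $F-\{u_1,u_2\}$. If there were none, Hall's theorem would give non-empty sets $S_i\subseteq U_i\setminus\{u_i\}$ with $|S_1|+|S_2|\ge m$ and no edge of $F$ between them. By \eqref{eq_joined} we may assume that $|S_1|<\gamma n$. Then $5|S_1|\le|N_F(S_1)|\le m-|S_2|\le|S_1|$, which is impossible.
\end{proof}

Start from the frame $J$ of Claim \ref{claim_frame}. While $\mu(J)\le|V(J)|$ and $J$ has at most $4Dn$ edges, $G[U_1,U_2]$ contains more than $\beta pn^2$ boosters. One of them lies in $F$, and we add it to $J$. There are at most $n$ such steps, so the number of edges never exceeds $4Dn$. In the end $J+f$ has a Hamilton cycle through $f$, and removing $f$ leaves the required path.
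\end{proof}

\section{Sets with small neighbourhoods}\label{sec_nbhd}

Theorem \ref{thm_nbhd} says that the union bound is asymptotically tight. For fixed $x$, finer results on the equivalent problem about common neighbours were obtained by Rodionov and Zhukovskii \cite{rz}. To handle growing $x$, we pass to a Gaussian problem by applying Lindeberg's replacement method to a smoothed maximum. For this technique see Chatterjee \cite{chatterjee}, and see \cite{eg} for its use on dense subgraphs of random graphs. We then apply the Sudakov--Fernique inequality (see \cite{vershynin}) in the following form.

\begin{thm}\label{thm_sf}
Let $(\Gamma_i)$ and $(\Gamma'_i)$ be centred Gaussian vectors on the same finite index set, with $\E\Gamma_i^2=\E(\Gamma'_i)^2$ and $\E\Gamma_i\Gamma_j\le\E\Gamma'_i\Gamma'_j$ for all $i,j$. Then $\E\max_i\Gamma_i\ge\E\max_i\Gamma'_i$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_nbhd}]
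Put $\Delta=\sqrt{2\theta(1-\theta)nx\log d}$. Since $\lambda x=\Theta(1)$, the number $\theta$ is bounded away from $0$ and $1$. Moreover, $x\log d=\Theta(\sigma^2n)$ and $\Delta=\Theta(\sigma n)=o(n)$.

For a fixed set $X$ of size $x$, the variable $M(X)$ has distribution $\mathrm{Bin}(n-x,\theta)$. For fixed $\delta>0$, Bernstein's inequality shows that it exceeds $\theta n+(1+\delta)\Delta$ with probability at most $\exp(-((1+\delta)^2-o(1))x\log d)$. As $\binom nx\le\exp((1+o(1))x\log d)$, the upper bound follows.

For the lower bound, fix disjoint sets $Q_1,\dots,Q_x$ of size $q=\lfloor n/(x\log d)\rfloor=\Theta(d/\log d)$. Let $Q$ be their union, so that $|Q|\le n/\log d$, and put $n'=n-|Q|$. Let $\mathcal X$ be the family of the $q^x$ sets consisting of one vertex from each $Q_i$. For $v\notin Q$ define $\xi_v\in\mathbb R^{\mathcal X}$ by
\[
\xi_v(X)=\mathbf 1[\text{$v$ has no neighbour in $X$}]-\theta .
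\]
These vectors are independent and centred. If $|X\cap X'|=j$, then by convexity in $j\in[0,x]$,
\begin{equation}\label{eq_cov}
\E\,\xi_v(X)\xi_v(X')=\theta^2(e^{\lambda j}-1)\le\theta(1-\theta)j/x,
\end{equation}
with equality when $j=x$.

Let $g_v$ be centred Gaussian vectors with the same covariances as the $\xi_v$, independent of each other and of $G$. Put $\Xi=\sum_{v\notin Q}\xi_v$ and $\Gamma=\sum_{v\notin Q}g_v$. We compare $\Gamma$ with $\Gamma'(X)=\sqrt{n'\theta(1-\theta)/x}\,\sum_{u\in X}\zeta_u$, where the $\zeta_u$ are independent standard normal variables. The maximum of $\Gamma'$ is attained by choosing the largest $\zeta_u$ in each $Q_i$. So \eqref{eq_cov} and Theorem \ref{thm_sf} give
\begin{equation}\label{eq_gauss}
\E\max\Gamma\ge\sqrt{n'\theta(1-\theta)x}\cdot(1-o(1))\sqrt{2\log q}=(1-o(1))\Delta.
\end{equation}

\begin{claim}\label{claim_lindeberg}
$|\E\max\Xi-\E\max\Gamma|=o(\Delta)$.
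\end{claim}

\begin{proof}
Let $t=\sigma^{2/3}<1$, and for $y\in\mathbb R^{\mathcal X}$ put $\Phi(y)=t^{-1}\log\sum_Xe^{ty(X)}$. Then
\[
0\le\Phi(y)-\max y\le (x\log q)/t=O(\sigma^{4/3}n).
\]
We pass from $\Phi(\Xi)$ to $\Phi(\Gamma)$ by replacing the vectors $\xi_v$ by $g_v$ one at a time. In the step for $v$, condition on the sum $y$ of the other vectors. For $h\in\{\xi_v,g_v\}$ and $0\le s\le1$, put $\phi(s)=\Phi(y+sh)$. The expectations of $\phi(0)$, $\phi'(0)$ and $\phi''(0)$ are the same for both choices of $h$.

Let $\pi_s$ be the probability distribution on $\mathcal X$ proportional to $e^{t(y(X)+sh(X))}$. Then $\phi'''(s)$ is $t^2$ times the third central moment of $h(X)$ under $\pi_s$. Hence $|\phi'''(s)|\le8t^2\sum_X\pi_s(X)|h(X)|^3$. By Jensen's inequality,
\[
\pi_s(X)=\frac{\pi_0(X)e^{tsh(X)}}{\sum_{X'}\pi_0(X')e^{tsh(X')}}\le\pi_0(X)\sum_{X'}\pi_0(X')e^{ts(h(X)-h(X'))}.
\]
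Since $\pi_0$ does not depend on $h$, it follows that
\[
\E|\phi'''(s)|\le8t^2\max_{X,X'}\E\left[|h(X)|^3e^{|h(X)|+|h(X')|}\right]=O(t^2).
\]
Here we used that the coordinates of $h$ are either bounded by $1$ or centred Gaussians of variance at most $1$. By Taylor's theorem with integral remainder, each step changes the expectation by $O(t^2)$. The total error is thus $O(\sigma^{4/3}n)=o(\Delta)$.
\end{proof}

Changing one $\xi_v$ changes $\max\Xi$ by at most $1$, and $\sqrt n=o(\Delta)$. By the bounded differences inequality, \eqref{eq_gauss} and Claim \ref{claim_lindeberg}, w.h.p.\ some $X\in\mathcal X$ has at least $\theta n'+(1-o(1))\Delta$ non-neighbours outside $Q$.

By Hoeffding's inequality, a given $X\in\mathcal X$ has fewer than $\theta(|Q|-x)-\sqrt{nx}$ non-neighbours in $Q\setminus X$ with probability at most $e^{-2nx/|Q|}\le d^{-2x}$. As $|\mathcal X|\le d^x$, w.h.p.\ this happens for no $X\in\mathcal X$. Since $x\le\sqrt{nx}=o(\Delta)$, adding the two counts proves the lower bound.
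\end{proof}

\section{Stability}\label{sec_stability}

We need the following result of Ara\'ujo, Pavez-Sign\'e and Sanhueza-Matamala, the Stability Lemma in \cite[Section 3]{aps}. Like Letzter's theorem, it is proved with the sparse regularity lemma.

\begin{thm}\label{thm_stability}
For every $0<\alpha<1$ there are $\delta,K>0$ such that the following holds w.h.p.\ when $p\ge K/n$ and $n\ge(1-\delta)R(C_k)$. For every red-blue colouring of $G(n,p)$ with no monochromatic $C_k$, after possibly exchanging the colours, there is a vertex partition $V_1,V_2$ such that
\begin{itemize}
\item $|V_1|\ge(1-\alpha)n/r$ and $|V_2|\ge(1-\alpha)(1-1/r)n$;
\item at most an $\alpha$ fraction of the edges between $V_1$ and $V_2$ are red;
\item at most an $\alpha$ fraction of the edges inside $V_1$ are blue, and for odd $k$ the same holds for $V_2$.
\end{itemize}
\end{thm}

Now let $H,n,p$ be as in Theorem \ref{thm_converse}, so $n=(r+o(1))k$. Put $I=\{1\}$ if $r=3/2$ and $I=\{1,2\}$ if $r=2$. Given two disjoint sets indexed by $1$ and $2$, call an edge \emph{wrong} if it is red and joins the two sets, or if it is blue and lies inside a set whose index is in $I$. As in \cite{aps}, we first clean up the partition. All asymptotic estimates below are uniform over colourings.

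\begin{lem}\label{lem_clean}
W.h.p., for every colouring of $G$ with no monochromatic $H$, after possibly exchanging the colours, there are disjoint sets $W_1,W_2$ with the following properties.
\begin{itemize}
\item $|W_1|=n/r+o(n)$, $|W_2|=(1-1/r)n+o(n)$, and there are $o(pn^2)$ wrong edges.
\item For $i=1,2$, each vertex of $W_i$ has at least $d/10$ blue neighbours in $W_{3-i}$.
\item For $i\in I$, each vertex of $W_i$ has at least $d/10$ red neighbours in $W_i$.
\end{itemize}
\end{lem}

\begin{proof}
Apply Theorem \ref{thm_stability} to $H$ if it is a cycle, and otherwise to whichever of $C_k,C_{k+1}$ is even. Since $d\to\infty$, we may let $\alpha$ tend to $0$ slowly. This gives a partition $V_1,V_2$ with the first property. The set $Y_0$ of vertices meeting more than $d/10$ wrong edges has size $o(n)$.

Starting from $V_1,V_2$, delete vertices that violate a degree condition, one at a time. Suppose that the set $Y$ of deleted vertices reaches size $|Y_0|+2w+1=o(n)$. By Lemma \ref{lem_basic}(a), some $v\in Y\setminus Y_0$ has at least $(1/3-o(1))d$ neighbours in each of $V_1\setminus Y$ and $V_2\setminus Y$. At most $d/10$ edges at $v$ are wrong, so $v$ would not have been deleted. Hence the process stops after $o(n)$ steps.
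\end{proof}

\section{Path and cycle Ramsey numbers for random graphs}\label{sec_random}

\begin{proof}[Proof of Theorem \ref{thm_converse}]
Assume that $G$ satisfies the conclusions of Lemmas \ref{lem_basic}, \ref{lem_embed} and \ref{lem_clean}. Consider a colouring with no monochromatic $H$, and let $W_1,W_2$ be as in Lemma \ref{lem_clean}.

We define a partition $B_1,B_2,L$ of $V(G)$ with $W_i\subseteq B_i$. A vertex outside $W_1\cup W_2$ goes to $B_1$ if it has at least $d/10$ red neighbours in $W_1$. Failing that, it goes to $B_2$ if
\begin{itemize}
\item $r=3/2$ and it has at least $d/10$ blue neighbours in $W_1$, or
\item $r=2$ and it has at least $d/10$ red neighbours in $W_2$.
\end{itemize}
The remaining vertices form $L$. Let $B_i'$ be the set of vertices of $B_i$ with at least $d/10$ blue neighbours in $W_{3-i}$. Then $W_i\subseteq B_i'$, so the blue graph between $B_1'$ and $B_2'$ has minimum degree at least $d/10$. If $r=3/2$ then $B_2'=B_2$.

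We shall apply Lemma \ref{lem_embed} to the red graph on a set close to $W_i$ with $i\in I$, and to the blue graph between sets close to $W_1$ and $W_2$. Here close means differing in $o(n)$ vertices. Each time only $o(pn^2)$ edges are missing, so only the degrees and sizes need checking.

\begin{claim}\label{claim_L}
If $r=2$, no vertex of $L$ has blue neighbours in both $B_1'$ and $B_2'$. For either value of $r$, we have $|L|\le2w$.
\end{claim}

\begin{proof}
Suppose that $r=2$ and $v\in L$ has blue neighbours $u_1\in B_1'$ and $u_2\in B_2'$. Lemma \ref{lem_embed}, with $m=(k-1)/2=(1/4+o(1))n$, gives a blue path on $k-1$ vertices from $u_1$ to $u_2$ in $G[B_1',B_2']$. Adding $v$ gives a blue $C_k$, a contradiction.

For either value of $r$, each vertex of $L$ therefore has fewer than $d/5$ neighbours in one of $W_1,W_2$. By Lemma \ref{lem_basic}(a), there are at most $2w$ such vertices.
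\end{proof}

Put $b_1=k-1$ and $b_2=R(H)-k$. Then $b_1+b_2=n-x$, and $b_i=k-1$ for $i\in I$.

\begin{claim}\label{claim_sizes}
Let $E$ be a set of at most $2w$ vertices outside $B_i$. Then $|B_i|+|E|\le b_i$ in each of the following situations.
\begin{enumerate}
\item[(a)] $i\in I$, and each vertex of $E$ has at least $D$ red neighbours in $B_i$.
\item[(b)] $r=3/2$, $i=2$, $E\subseteq L$, and each vertex of $E$ has at least $D$ blue neighbours in $B_1'$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that $|B_i|+|E|>b_i$. In (a), apply Lemma \ref{lem_embed} to the red graph on $B_i\cup E$, with $m=k$ and with $u_1u_2$ a red edge. This gives a red $C_k$, which contains $H$.

In (b), apply it to the blue graph between $B_1'$ and $B_2\cup E$, with $m=b_2+1=\lfloor k/2\rfloor$ and with $u_1u_2$ a blue edge. This gives a blue $C_{2m}$, which contains $H$ if $k$ is even. If $k$ is odd, then $H=P_k$. The cycle covers $(1/3-o(1))n$ vertices of $W_2$ and misses $(1/3-o(1))n$ vertices of $W_1$. There are $\Omega(pn^2)$ edges between these two sets, so one of them is blue. Together with the cycle, it yields a blue $P_k$.
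\end{proof}

Taking $E=\emptyset$ shows that $|B_i|\le b_i$ for $i=1,2$. Since $b_1+b_2<n$, it follows that
\begin{equation}\label{eq_B}
|B_i|+|L|>b_i\qquad\text{for }i=1,2.
\end{equation}
The next claim shows that very few vertices of $B_i$ are unavailable to blue paths. The reason is that many such vertices would let us enlarge the red graph on $B_i$ using vertices of the other side.

\begin{claim}\label{claim_core}
For $i\in I$ we have $|B_i\setminus B_i'|=O(Dw)$ and $|B_i'|\ge k-O(Dw)$.
\end{claim}

\begin{proof}
By \eqref{eq_B} and Claim \ref{claim_sizes}(a), fewer than $|L|$ vertices of $W_{3-i}$ have at least $D$ red neighbours in $B_i$. Let $W$ consist of the other vertices of $W_{3-i}$, so $|W|\ge(1/3-o(1))n$. Each vertex of $B_i\setminus B_i'$ has fewer than $d/10$ blue neighbours in $W$. By Lemma \ref{lem_basic}(a), all but at most $w$ of them have at least $d/5$ red neighbours there. Counting these red edges gives
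\[
(|B_i\setminus B_i'|-w)\,d/5\le Dn.
\]
So $|B_i\setminus B_i'|\le w+5D/p=O(Dw)$. The second assertion now follows from \eqref{eq_B}.
\end{proof}

We finish in two cases.

\subsection*{Case 1. $r=3/2$}
Let $X$ be the set of vertices of $L$ with fewer than $2D$ neighbours in $B_1'$. Partition $L\setminus X$ into $E_1$ and $E_2$, where each vertex of $E_1$ has at least $D$ red neighbours in $B_1'$ and each vertex of $E_2$ has at least $D$ blue ones. By Claim \ref{claim_sizes},
\[
n-|X|=|B_1|+|E_1|+|B_2|+|E_2|\le b_1+b_2=n-x.
\]
So $|X|\ge x$. Also $M(X)\ge|B_1'|-2D|X|\ge k-O(Dw)\ge k-d^{-2/3}n$, as required.

\subsection*{Case 2. $r=2$}
The same count, using Claim \ref{claim_sizes}(a) for both values of $i$, shows that at least $x$ vertices of $L$ have fewer than $D$ red neighbours in each of $B_1$ and $B_2$. Take exactly $x$ of them. By Claim \ref{claim_L}, they can be partitioned into $X_1$ and $X_2$ so that each vertex of $X_i$ has fewer than $D$ neighbours in $B_i'$. By symmetry, assume that $|X_1|\ge x/2$. As before, $M(X_1)\ge k-O(Dw)\ge k-d^{-2/3}n$. It remains to show that $|X_2|\le d^{-2/3}/p$.

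The set $N(X_1)\cap N(X_2)$ has at most $D|X_i|$ vertices in $B_i'$, and only $O(Dw)$ vertices lie outside $B_1'\cup B_2'$. Hence
\begin{equation}\label{eq_common}
|N(X_1)\cap N(X_2)|=O(Dw)=o(d^{-2/3}n).
\end{equation}
On the other hand, fix disjoint sets $S_1,S_2$ of size at most $x$, with $|S_1|\ge x/2$ and $|S_2|\ge d^{-2/3}/p$. In $G(n,p)$, the variable $|N(S_1)\cap N(S_2)|$ is binomial with mean
\[
(n-|S_1|-|S_2|)(1-e^{-\lambda|S_1|})(1-e^{-\lambda|S_2|})=\Omega(d^{-2/3}n).
\]
It falls below half its mean with probability $\exp(-\Omega(d^{-2/3}n))$. There are at most $(en/x)^{2x}=\exp(O(n\log d/d))$ such pairs, so w.h.p.\ this happens for none of them. Assuming this property of $G$ as well, \eqref{eq_common} forces $|X_2|<d^{-2/3}/p$, and we take $X=X_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By passing to subsequences, we may assume that $r$ is fixed and treat the ranges below separately. If $p\ge3/4$, then $\lfloor x_\pm\rfloor=0$ for large $k$. In this range (ii) is trivial, and (i) follows by monotonicity from the case $p=3/4$. So let $p\le3/4$.

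By monotonicity in $n$, we may take $n=R(H)-1+x$, where $x=\lfloor x_+\rfloor+1$ in (i) and $x=\lfloor x_-\rfloor$ in (ii). Part (ii) is trivial for $x=0$, so assume that $x\ge1$. Then $x=\Theta(1/p)$ and $k=n/r+O(1/p)=n/r+o(\sigma n)$. With $\kappa=\sqrt{2(r-1)\log r}$, we have
\begin{equation}\label{eq_xpm}
\lambda x_\pm=\log r+(1\pm\eps+o(1))\kappa\sigma.
\end{equation}

Let $z=\Theta(1/p)$ be a positive integer. Write $\lambda z=\log r+\tau$, so that $\tau=O(1)$ and $\theta=(1-p)^z=e^{-\tau}/r$. Then
\[
\sqrt{2\theta(1-\theta)nz\log d}=\sigma n\sqrt{2\theta(1-\theta)\lambda z}=(\kappa+O(|\tau|))\,\sigma n/r.
\]
By Theorem \ref{thm_nbhd}, the quantity $M_z=\max_{|X|=z}M(X)$ w.h.p.\ satisfies
\[
M_z=\frac nr\Big(e^{-\tau}+\big(\kappa+O(|\tau|)+o(1)\big)\sigma\Big).
\]
For any constant $C$, the functions $e^{-\tau}\pm C\sigma|\tau|$ are decreasing in $\tau$ on a given bounded interval once $\sigma$ is small. Comparing with their values at $\tau=(1\pm\eps/2)\kappa\sigma$, we find that w.h.p.
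\begin{align}
M_z&\le k-\Omega(\sigma n)&&\text{if }\tau\ge(1+\eps/2)\kappa\sigma,\label{eq_small}\\
M_z&\ge k+\Omega(\sigma n)&&\text{if }\tau\le(1-\eps/2)\kappa\sigma.\label{eq_large}
\end{align}

For (ii), take $z=x\le x_-$. By \eqref{eq_xpm} and \eqref{eq_large}, w.h.p.\ $M_x\ge k-1$. Then $G\not\to H$ by \eqref{eq_colouring}.

For (i), take $z=\lceil x-d^{-2/3}/p\rceil$. Then $\lambda z\ge\lambda x_+-o(\sigma)$, so \eqref{eq_small} applies. Passing to a subset of $X$ does not decrease $M(X)$. So by Theorem \ref{thm_converse}, w.h.p.\ either $G\to H$ or $M_z\ge k-d^{-2/3}n=k-o(\sigma n)$. The second alternative contradicts \eqref{eq_small}, and the proof is complete.
\end{proof}

\section{Concluding Remarks}\label{sec_conclusion}

When $p\gg(\log k/k)^{1/3}$, the square root in Theorem \ref{thm_main} tends to zero, so the theorem locates the critical number of vertices to within one. For smaller $p$ it leaves a window, and the true width of that window remains to be found. A related question is whether \eqref{eq_colouring} has an exact converse. For which $p$ is it true w.h.p.\ that $G\not\to H$ only if some set $X$ of size $n-R(H)+1$ has $M(X)\ge k-1$? It would also be natural to look for the second term with three colours, or with different lengths in the two colours.

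\begin{thebibliography}{99}

\bibitem{aps} P.~Ara\'ujo, M.~Pavez-Sign\'e and N.~Sanhueza-Matamala, \emph{Ramsey numbers of cycles in random graphs}, Random Structures Algorithms 66 (2025), e21253; arXiv:2208.13028.

\bibitem{bkll} J.~Balogh, A.~Kostochka, M.~Lavrov and X.~Liu, \emph{Monochromatic paths and cycles in 2-edge-coloured graphs with large minimum degree}, Combin. Probab. Comput. 31 (2022), 109--122.

\bibitem{beck} J.~Beck, \emph{On size Ramsey number of paths, trees, and circuits. I}, J. Graph Theory 7 (1983), 115--129.

\bibitem{chatterjee} S.~Chatterjee, \emph{A simple invariance theorem}, arXiv:math/0508213.

\bibitem{dp} A.~Dudek and P.~Pra\l at, \emph{An alternative proof of the linearity of the size-Ramsey number of paths}, Combin. Probab. Comput. 24 (2015), 551--555.

\bibitem{eg} H.~El Cheairi and D.~Gamarnik, \emph{Densest subgraphs of a dense Erd\H os--R\'enyi graph. Asymptotics, landscape and universality}, arXiv:2212.03925.

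\bibitem{fs} R.~J. Faudree and R.~H. Schelp, \emph{All Ramsey numbers for cycles in graphs}, Discrete Math. 8 (1974), 313--329.

\bibitem{frieze} A.~M. Frieze, \emph{Limit distribution for the existence of Hamiltonian cycles in random bipartite graphs}, European J. Combin. 6 (1985), 327--334.

\bibitem{gg} L.~Gerencs\'er and A.~Gy\'arf\'as, \emph{On Ramsey-type problems}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 10 (1967), 167--170.

\bibitem{kkm} M.~Krivelevich, G.~Kronenberg and A.~Mond, \emph{Tur\'an-type problems for long cycles in random and pseudo-random graphs}, arXiv:1911.08539.

\bibitem{ls} C.~Lee and B.~Sudakov, \emph{Dirac's theorem for random graphs}, Random Structures Algorithms 41 (2012), 293--305.

\bibitem{letzter} S.~Letzter, \emph{Path Ramsey number for random graphs}, Combin. Probab. Comput. 25 (2016), 612--622.

\bibitem{posa} L.~P\'osa, \emph{Hamiltonian circuits in random graphs}, Discrete Math. 14 (1976), 359--364.

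\bibitem{rz} I.~Rodionov and M.~Zhukovskii, \emph{The distribution of the maximum number of common neighbors in the random graph}, arXiv:1804.04430.

\bibitem{rosta} V.~Rosta, \emph{On a Ramsey-type problem of J.~A. Bondy and P.~Erd\H os. I, II}, J. Combin. Theory Ser. B 15 (1973), 94--120.

\bibitem{vershynin} R.~Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
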